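# Offset Symmetrization and Short Proofs of Two Maximal Inequalities for Heavy-Tailed Empirical Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives short, self-contained proofs of the two Dudley-type maximal inequalities of Ding, Li and Xue for unbounded, possibly non-Donsker function classes. Their main inequality combines a population moment bound with an empirical covering entropy. Its proof, like the classical proofs of such bounds, connects the two through an auxiliary process of squares, the Ledoux–Talagrand contraction principle and a self-bounding inequality. We remove all three by applying the map $u\mapsto u+\lambda u^2$ before symmetrizing. What remains is one symmetrization and one chain. The resulting bound implies the original with smaller constants and without its logarithmic term. We also prove the companion inequality for weighted uniform entropy, without symmetrization or truncation.

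*MSC2020 Subject Classifications:* 60E15, 62G08.
*Keywords and phrases:* Heavy-tailed, maximal inequality, offset Rademacher process, chaining, non-Donsker.

## 1. Introduction

Convergence rates in statistical learning are usually obtained from a bound on the expected supremum of an empirical process over functions of small norm. For heavy-tailed data and large models, such a bound must allow infinite variances and divergent entropy integrals. Ding, Li and Xue (2025) [DLX25] proved two inequalities of this kind. They used them to study deep Huber regression, deep quantile regression and nonparametric least squares.

Their main inequality, Theorem 3.1 of [DLX25], faces a familiar difficulty. The functions are small under $P$, whereas chaining requires them to be small under $\mathbb P_n$. The standard remedy appears in Giné and Koltchinskii (2006) [GK06] and van der Vaart and Wellner (2011) [vdVW11]. One bounds the random radius $\sup_f\mathbb P_nf^2$ by the empirical process of the squares, symmetrizes again, and applies the contraction principle. This leaves an inequality with the unknown on both sides, which must then be solved. The proof in [DLX25] follows this route after a truncation, and so does the shortest argument we know how to assemble from textbook results. This raises the following question:

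> *(Q) Can the inequality be proved directly, without ever estimating the empirical radius of the class?*

### 1.1 Our Main Contributions

1. **A direct proof of the main inequality.** Theorem 3.1 answers (Q) affirmatively. Corollary 3.2 recovers Theorem 3.1 of [DLX25] for its whole parameter range and with its numerical constants. Beyond basic integration theory, the proof uses only $\cosh u\le e^{u^2/2}$. Table 1 compares the arguments.

2. **A short proof of the companion inequality.** Theorem 3.4 and Corollary 3.5 recover Theorem 3.6 of [DLX25], again with its constants.

**Table 1.** Steps needed for the main inequality.

| | Truncation and the method of [GK06, vdVW11] | [DLX25] | This paper |
|---|---|---|---|
| Symmetrizations | two | two | one |
| Chaining | Dudley's bound | tail bounds, then integration | in expectation |
| Separate process of squares | yes | yes | no |
| Contraction principle | yes | yes | no |
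| Self-bounding inequality | yes | yes | no |

### 1.2 Organization

Section 2 explains the idea and its origins. Section 3 states the results and outlines the main proof, and Section 4 concludes. Complete proofs are in the supplement, which relies on no result from the cited papers.

### 1.3 Notations and Terminologies

Let $X_1,\dots,X_n$ be i.i.d. from $P$, with empirical measure $\mathbb P_n$. For independent Rademacher signs $\varepsilon_i$, put $\mathbb P_n^\varepsilon f=n^{-1}\sum_i\varepsilon_if(X_i)$, and let $\mathbb E_\varepsilon$ denote expectation over the signs. The class $\mathcal F$ consists of measurable functions and has a measurable envelope $F$. We write $\|\mathbb P_n-P\|_{\mathcal F}=\sup_{f\in\mathcal F}|(\mathbb P_n-P)f|$. For a weight $w>0$, we write $\|f\|_{L^\infty(w)}=\sup_x|f(x)|w(x)$.

**Covering number:** $\mathcal N(x,\mathcal F,d)$ is the least number of closed $d$-balls of radius $x$, centered in $\mathcal F$, that cover $\mathcal F$.

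**Measurability:** $\mathbb E^*$ is outer expectation. For Theorem 3.1 we adopt the usual convention that the suprema and empirical covering numbers involved are measurable, as they are for countable $\mathcal F$. Such a convention is implicit in [DLX25], whose proof conditions on the sample, and it cannot be dropped (Remark 3.3). Theorem 3.4 does not need it.

## 2. Overview of Main Results

For square-integrable classes, the main inequality reads as follows.

**Theorem 2.1 (Informal version of Theorem 3.1).** Suppose $\|f\|_{L^2(P)}\le\sigma$ on $\mathcal F$, and let $H(x)=\mathbb E\log(2\mathcal N(x,\mathcal F,L^2(\mathbb P_n)))$. For $M>0$ and $0<\eta\le\sigma/8$, up to a universal constant,
$$
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\lesssim \eta+\frac1{\sqrt n}\int_\eta^{\sigma/4}\sqrt{H(x)}\,dx+\frac{M H(\sigma/4)}n+P(F-M)_+ .
$$

The proof rests on an identity. For $\varphi(u)=u+\lambda u^2$,
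$$
(\mathbb P_n-P)g=(\mathbb P_n-P)\varphi(g)-\lambda(\mathbb P_n+P)g^2+2\lambda Pg^2. \tag{1}
$$
The last term is controlled by hypothesis. The middle term is symmetric in the sample and a ghost sample, so it survives symmetrization as a penalty $-\lambda\mathbb P_ng^2$. A function with a large empirical norm then pays for its own fluctuations, and no bound on the empirical radius is needed. Since $\varphi$ is Lipschitz on bounded sets, nets for $g$ also serve for $\varphi(g)$. We therefore never have to remove $\varphi$ by contraction.

The ingredients have clear precedents. Chaining is due to Kolmogorov and Dudley [Dud67]. Offset Rademacher processes for i.i.d. data come from Liang, Rakhlin and Sridharan (2015) [LRS15]. Our Lemma S1.2 is their finite-class bound, and our treatment of the coarsest net follows their offset chaining lemma. They study the excess square loss and use contraction for its quadratic part. Closest to (1) is the shifted symmetrization of Zhivotovskiy and Hanneke (2018) [ZH18], in which the shift is linear in $g$. Our contribution is to use the quadratic shift (1) and chain $\varphi(g)$ itself, which gives the localized inequality in one pass.

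For the companion inequality we keep the scheme of [DLX25], which chains along two families of nets indexed by cardinality (see also [Tal14]). The simplification is in the finite-class bound. We obtain it from a logarithmic transform in the style of Catoni (2012) [Cat12] and Chen et al. [CJLX20].

## 3. The Two Maximal Inequalities

### 3.1 Maximal Inequality with Expected Empirical Covering Entropy

**Theorem 3.1.** Let $p\in[1,2]$ and $\sigma>0$, and suppose $\|f\|_{L^p(P)}\le\sigma$ for all $f\in\mathcal F$. Put $H(x)=\mathbb E\log(2\mathcal N(x,\mathcal F,L^p(\mathbb P_n)))$. For all $M>0$ and $0<2\eta\le r\le\sigma/4$,
$$
\begin{aligned}
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le{}&16\eta+23\sqrt{\frac{M^{2-p}}n}\int_\eta^{r/2}\sqrt{\frac{H(x)}{x^{2-p}}}\,dx\\
&+6\sqrt{\frac{M^{2-p}\sigma^pH(r)}n}+\frac{9MH(r)}n+2P(F-M)_+ .
\end{aligned}\tag{2}
$$

One choice of $r$ and $\eta$ gives the original statement.

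**Corollary 3.2 (Theorem 3.1 of [DLX25]).** Let $\kappa\in(0,1]$ and $\sigma>0$, and suppose $\|f\|_{L^{1+\kappa}(P)}\le\sigma$ for all $f\in\mathcal F$. Write $s=\sigma\wedge\frac14$ and $N(x)=\mathcal N(x,\mathcal F,L^{1+\kappa}(\mathbb P_n))$. For every $M>0$,
$$
\begin{aligned}
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le{}&52.8172\sqrt{\frac{M^{1-\kappa}}n}\sqrt{\lceil\log_2(1/s)\rceil}\;s^{\frac{1+\kappa}2}\\
&+\inf_{0<\epsilon<s}\Bigl[4\epsilon+60.34\sqrt{\frac{M^{1-\kappa}}n}\int_{\epsilon/8}^{s/2}\sqrt{\frac{\mathbb E\log N(x)}{x^{1-\kappa}}}\,dx\Bigr]\\
&+6\sqrt{\frac{M^{1-\kappa}}n}\,\sigma^{\frac{1+\kappa}2}\sqrt{\mathbb E\log(2N(s/4))}\\
&+\frac{32M}n\mathbb E\log(2N(s/4))+2\mathbb E[F\,\mathbb I(F>M)].
\end{aligned}
$$
Moreover, $52.8172\sqrt{\lceil\log_2(1/s)\rceil}$ may be replaced by $14$, and the constants $4$, $60.34$, $32$ by $2$, $23$, $9$. The case $\kappa=0$ is also allowed.

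**Remark 3.3 (The measurability convention is necessary).** Consider the classical ordinal example (cf. [Dud99, Chapter 5]). On the first uncountable ordinal, let $P$ give mass $0$ to countable sets and mass $1$ to their complements. Let $\mathcal F$ consist of the indicators of the sets $\{y:y\le x\}$. Every $f\in\mathcal F$ is $P$-null and $N(x)\le n+1$, yet $\|\mathbb P_n-P\|_{\mathcal F}=1$ for every sample. Without the convention, the bound in Corollary 3.2 would thus fail for $F\equiv M=1$ and large $n$.

### 3.2 Maximal Inequality with Weighted Uniform Covering Entropy

For $\theta\in(0,1)$, define
$$
I_\theta(\rho,d)=\int_0^{2\rho}\Bigl(1+\bigl(\log\mathcal N(x,\mathcal F,d)\bigr)^\theta\Bigr)dx,\qquad c(\theta)=\frac{8\cdot5^\theta}\theta .
$$

**Theorem 3.4.** Let $p\in(1,2]$ and $m>1$, and put $\alpha=1-1/p$ and $\beta=1-1/m$. Suppose $\|f\|_{L^p(P)}\le\sigma$ for all $f\in\mathcal F$, and that $W=\|1/w\|_{L^m(P)}$ and $R=\|F\|_{L^\infty(w)}$ are finite. Then
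$$
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le\frac{c(\alpha)}{n^\alpha}I_\alpha(\sigma,L^p(P))+\frac{c(\beta)W}{n^\beta}I_\beta(R,L^\infty(w)). \tag{3}
$$

**Corollary 3.5 (Theorem 3.6 of [DLX25]).** In the setting of Theorem 3.4 with $p=1+\kappa=m\wedge2$,
$$
\begin{aligned}
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le{}&\frac{127.63}\kappa\,\frac{\|1/w\|_{L^p(P)}^{\frac{1-\kappa}2}}{n^\alpha}\,I_\alpha(\sigma,L^p(P))^{\frac{1+\kappa}2}I_\alpha(R,L^\infty(w))^{\frac{1-\kappa}2}\\
&+\frac{104.37}\kappa\,\frac W{n^\beta}\,I_\beta(R,L^\infty(w)).
\end{aligned}
$$
When $m<2$, the first term may be deleted.

### 3.3 Proof Sketch for Theorem 3.1

**Step 1. Clipping.** Rescale so that $M=1$ and clip the functions to $[-1,1]$. This costs $2P(F-1)_+$.

**Step 2. Offset symmetrization.** By (1), it suffices to bound the supremum of $\mathbb P_n^\varepsilon\varphi(g)-\lambda\mathbb P_ng^2$. This costs $2\lambda\sigma^p$.

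**Step 3. Chaining.** The links of a dyadic chain give the entropy integral. On the coarsest net, the penalty cancels the variance and leaves a term of order $H(r)/(\lambda n)$.

**Step 4. Choice of $\lambda$.** Balancing $\lambda\sigma^p$ against $H(r)/(\lambda n)$ gives (2).

## 4. Conclusion

A quadratic shift before symmetrization replaces the process of squares, the contraction principle and the self-bounding step in the proof of the localized maximal inequality. Both inequalities of [DLX25] are recovered with their constants, so the present proofs can be substituted wherever those inequalities are used.

---

# Supplementary Material

Sections S1 and S2 prove the main inequality. Section S3 proves the companion inequality.

## S1. Auxiliary Inequalities

**Lemma S1.1.** If $\mathbb Ee^{Z_k}\le1$ for $k=1,\dots,K$, then $\mathbb E\max_kZ_k\le\log K$.

*Proof.* By Jensen's inequality, $\mathbb E\max_kZ_k\le\log\mathbb E\sum_ke^{Z_k}\le\log K$. ∎

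**Lemma S1.2.** Fix the sample, and let $V$ be a finite set of functions. For every $t>0$,
$$
\mathbb E_\varepsilon\max_{v\in V}\Bigl\{\mathbb P_n^\varepsilon v-\frac t2\mathbb P_nv^2\Bigr\}\le\frac{\log|V|}{nt}. \tag{S1}
$$
In particular, if $\mathbb P_nv^2\le a^2$ for all $v\in V$, then
$$
\mathbb E_\varepsilon\max_{v\in V}\mathbb P_n^\varepsilon v\le a\sqrt{2\log|V|/n}. \tag{S2}
$$

*Proof.* Let $Z_v$ be $nt$ times the expression in braces. Then $\mathbb E_\varepsilon e^{Z_v}=\prod_i\cosh(tv(X_i))\,e^{-t^2v(X_i)^2/2}\le1$, so Lemma S1.1 gives (S1). For (S2), minimize $ta^2/2+\log|V|/(nt)$ over $t$. ∎

## S2. Proof of Results in Section 3.1

### S2.1 Proof of Theorem 3.1

Dividing $\mathcal F$, $F$, $\sigma$, $r$ and $\eta$ by $M$ reduces (2) to the case $M=1$. We may assume that the right-hand side of (2) is finite.

**Step 1. Clipping.** Let $\tau(u)=(-1)\vee(u\wedge1)$ and $\mathcal G=\{\pm\tau(f):f\in\mathcal F\}$. Since $|f-\tau(f)|\le(F-1)_+$,
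$$
\mathbb E\|\mathbb P_n-P\|_{\mathcal F}\le\mathbb E\sup_{g\in\mathcal G}(\mathbb P_n-P)g+2P(F-1)_+. \tag{S3}
$$
Each $g\in\mathcal G$ satisfies $|g|\le1$ and $Pg^2\le P|g|^p\le\sigma^p$. As $\tau$ is 1-Lipschitz, the covering numbers of $\mathcal G$ are at most twice those of $\mathcal F$.

**Step 2. Offset symmetrization.** Fix $\lambda\in(0,\frac12]$ and let $\varphi(u)=u+\lambda u^2$. Let $\mathbb P_n'$ be the empirical measure of an independent copy $X_1',\dots,X_n'$ of the sample. By (1) and Jensen's inequality,
$$
\mathbb E\sup_g(\mathbb P_n-P)g\le2\lambda\sigma^p+\mathbb E\sup_g\bigl\{(\mathbb P_n-\mathbb P_n')\varphi(g)-\lambda(\mathbb P_n+\mathbb P_n')g^2\bigr\}.
$$
Exchange $X_i$ and $X_i'$ whenever $\varepsilon_i=-1$. This preserves the joint law of the two samples and turns the expression in braces into
$$
\bigl[\mathbb P_n^\varepsilon\varphi(g)-\lambda\mathbb P_ng^2\bigr]+\bigl[-\mathbb P_n'^{\,\varepsilon}\varphi(g)-\lambda\mathbb P_n'g^2\bigr].
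$$
The two bracketed processes have the same law. Hence
$$
\mathbb E\sup_g(\mathbb P_n-P)g\le2\lambda\sigma^p+2\,\mathbb E\sup_g\bigl\{\mathbb P_n^\varepsilon\varphi(g)-\lambda\mathbb P_ng^2\bigr\}. \tag{S4}
$$

**Step 3. Chaining.** On $[-1,1]$ we have $0\le\varphi'\le2$ and $\varphi(1)-\varphi(-1)=2$. Therefore, for $u,v\in[-1,1]$,
$$
|\varphi(u)-\varphi(v)|\le2(|u-v|\wedge1),\qquad\text{and so}\qquad|\varphi(u)-\varphi(v)|^2\le4|u-v|^p. \tag{S5}
$$

Put $r_j=2^{-j}r$, and choose $J\ge0$ with $2\eta\le r_J<4\eta$. Fix the sample. For $0\le j\le J$, let $\mathcal G_j\subseteq\mathcal G$ be a smallest $r_j$-net in $L^p(\mathbb P_n)$, and let $\pi_j:\mathcal G\to\mathcal G_j$ be a nearest-point map. These nets are finite almost surely, and $\mathbb E\log|\mathcal G_j|\le H(r_j)$.

Given $g\in\mathcal G$, define $g_J=\pi_Jg$ and $g_{j-1}=\pi_{j-1}g_j$. Then $\|g-g_0\|_{L^p(\mathbb P_n)}\le\sum_jr_j\le\sigma/2$ and $|g-g_0|\le2$. It follows that $\mathbb P_n(g-g_0)^2\le2^{2-p}(\sigma/2)^p\le\sigma^p$, whence
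$$
\mathbb P_ng_0^2\le2\mathbb P_ng^2+2\sigma^p.
$$
By (S5) we also have $\mathbb P_n|\varphi(g)-\varphi(g_J)|\le2r_J\le8\eta$. Telescoping $\varphi(g)$ along the chain now gives
$$
\begin{aligned}
\sup_g\bigl\{\mathbb P_n^\varepsilon\varphi(g)-\lambda\mathbb P_ng^2\bigr\}\le{}&8\eta+\lambda\sigma^p+\underbrace{\max_{h\in\mathcal G_0}\Bigl\{\mathbb P_n^\varepsilon\varphi(h)-\frac\lambda2\mathbb P_nh^2\Bigr\}}_{A_0}\\
&+\sum_{j=1}^J\underbrace{\max_{h\in\mathcal G_j}\mathbb P_n^\varepsilon\bigl(\varphi(h)-\varphi(\pi_{j-1}h)\bigr)}_{A_j}.
\end{aligned}\tag{S6}
$$

For $A_0$, note that $\varphi(h)^2\le(1+\lambda)^2h^2$. Applying (S1) to the functions $\varphi(h)$ with $t=\lambda/(1+\lambda)^2$ gives
$$
\mathbb E_\varepsilon A_0\le\frac{(1+\lambda)^2}\lambda\,\frac{\log|\mathcal G_0|}n\le\Bigl(\frac1\lambda+\frac52\Bigr)\frac{\log|\mathcal G_0|}n. \tag{S7}
$$

For $j\ge1$, (S5) shows that each function in $A_j$ has empirical second moment at most $4r_{j-1}^p\le16r_j^p$. By (S2),
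$$
\mathbb E_\varepsilon A_j\le4r_j^{p/2}\sqrt{2\log|\mathcal G_j|/n}.
$$
By Jensen's inequality, the expectation of the right-hand side over the sample is at most
$$
4\sqrt2\;r_j^{p/2}\sqrt{\frac{H(r_j)}n}\le\frac{8\sqrt2}{\sqrt n}\int_{r_{j+1}}^{r_j}\sqrt{\frac{H(x)}{x^{2-p}}}\,dx. \tag{S8}
$$
The last step holds because the integrand is non-increasing and the interval has length $r_j/2$. For $1\le j\le J$, these intervals do not overlap and lie in $[\eta,r/2]$.

**Step 4. Choice of $\lambda$.** Put $q=H(r)/n>0$. Substituting (S6)–(S8) into (S4),
$$
\mathbb E\sup_g(\mathbb P_n-P)g\le16\eta+\frac{16\sqrt2}{\sqrt n}\int_\eta^{r/2}\sqrt{\frac{H(x)}{x^{2-p}}}\,dx+4\lambda\sigma^p+\Bigl(\frac2\lambda+5\Bigr)q.
$$
Take $1/\lambda=2+\sqrt{\sigma^p/q}$. The last two terms are then at most $6\sqrt{\sigma^pq}+9q$ in total. Since $16\sqrt2<23$, inequality (2) follows from (S3). ∎

### S2.2 Proof of Corollary 3.2

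Fix $\epsilon\in(0,s)$, and apply Theorem 3.1 with $p=1+\kappa$, $r=s/4$ and $\eta=\epsilon/8$. Then $16\eta=2\epsilon$. In the integral, use $\sqrt{H(x)}\le\sqrt{\mathbb E\log N(x)}+\sqrt{\log2}$. The second summand contributes at most $\sqrt{M^{1-\kappa}/n}$ times
$$
23\sqrt{\log2}\int_0^{s/8}x^{p/2-1}dx=23\sqrt{\log2}\;\frac2p\Bigl(\frac s8\Bigr)^{p/2}\le14\,s^{p/2}.
$$
Finally, $(F-M)_+\le F\,\mathbb I(F>M)$. Taking the infimum over $\epsilon$ gives the corollary with the smaller constants. ∎

## S3. Proof of Results in Section 3.2

### S3.1 A Bound for Finite Classes

**Lemma S3.1.** Let $p,m,\alpha,\beta$ be as in Theorem 3.4, and let $a,b,t>0$. Let $V$ be a set of at most $e^{nt}$ functions. Suppose that $\|v\|_{L^p(P)}\le a$ and $|v|\le B$ for all $v\in V$, where $\|B\|_{L^m(P)}\le b$. Then
$$
\mathbb E\max_{v\in V}(\mathbb P_n-P)v\le2at^\alpha+2bt^\beta .
$$

*Proof.* For every real $u$,
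$$
u\le\log(1+u+|u|^p)+|u|^m .
$$
Indeed, $e^u\le1\le1+u+|u|^p$ for $u\le-1$, and $e^u\le1+u+u^2\le1+u+|u|^p$ for $|u|\le1$. For $u>1$ we have $u\le u^m$.

For $\lambda>0$, put
$$
Z_v=n\bigl[\mathbb P_n\log(1+\lambda v+|\lambda v|^p)-\lambda Pv-\lambda^pa^p\bigr].
$$
Independence and $1+x\le e^x$ give $\mathbb Ee^{Z_v}\le1$. The scalar inequality gives $\lambda(\mathbb P_n-P)v\le Z_v/n+\lambda^pa^p+\lambda^m\mathbb P_nB^m$. By Lemma S1.1,
$$
\mathbb E\max_v(\mathbb P_n-P)v\le t/\lambda+\lambda^{p-1}a^p+\lambda^{m-1}b^m.
$$
Take $1/\lambda=at^{-1/p}+bt^{-1/m}$. The first term equals $at^\alpha+bt^\beta$, and the other two are at most $at^\alpha$ and $bt^\beta$. ∎

### S3.2 Proof of Theorem 3.4

We may assume that $\sigma,R>0$ and that both integrals are finite. For $k\ge0$, define
$$
a_k=\inf\{x>0:\log\mathcal N(x,\mathcal F,L^p(P))\le2^k\},
$$
and define $b_k$ in the same way with $L^\infty(w)$. Then $a_k\le2\sigma$, $b_k\le2R$ and $b_k\to0$.

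**Step 1. Nets.** Fix $\delta>0$. Cover $\mathcal F$ by at most $e^{2^k}$ balls of radius $a_k+\delta$ in $L^p(P)$, and by at most $e^{2^k}$ balls of radius $b_k+\delta$ in $L^\infty(w)$. For each pair of balls, one from each cover, pick a member of $\mathcal F$ in their intersection if there is one. This gives a set $T_k\subseteq\mathcal F$ with $\log|T_k|\le2^{k+1}$ and a map $\pi_k:\mathcal F\to T_k$ such that
$$
\|f-\pi_kf\|_{L^p(P)}\le2(a_k+\delta),\qquad|f-\pi_kf|\le2(b_k+\delta)/w.
$$

**Step 2. Chaining.** Let $S_k=\max_{f\in T_k}|(\mathbb P_n-P)f|$ and $t_k=5\cdot2^k/n$. The set $\{\pm(f-\pi_kf):f\in T_{k+1}\}$ has at most $e^{nt_k}$ elements, and $T_0\cup(-T_0)$ has at most $e^{nt_0}$. Lemma S3.1 therefore gives
$$
\mathbb ES_{k+1}\le\mathbb ES_k+4(a_k+\delta)t_k^\alpha+4W(b_k+\delta)t_k^\beta,\qquad\mathbb ES_0\le2\sigma t_0^\alpha+2WR\,t_0^\beta .
$$
For every $J$, we also have $\|\mathbb P_n-P\|_{\mathcal F}\le S_J+2(b_J+\delta)(\mathbb P_n+P)(1/w)$, and this majorant is measurable. Take expectations, let $\delta\downarrow0$, and then let $J\to\infty$. We obtain
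$$
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le\Bigl(\frac5n\Bigr)^\alpha\Bigl(2\sigma+4\sum_{k\ge0}2^{k\alpha}a_k\Bigr)+W\Bigl(\frac5n\Bigr)^\beta\Bigl(2R+4\sum_{k\ge0}2^{k\beta}b_k\Bigr). \tag{S9}
$$

**Step 3. From sums to integrals.** If $0<x<a_k$, then $2^k<\log\mathcal N(x,\mathcal F,L^p(P))$. Summing a geometric series and using $1-2^{-\alpha}\ge\alpha/2$,
$$
\sum_k2^{k\alpha}a_k=\int_0^{2\sigma}\sum_{k:\,x<a_k}2^{k\alpha}\,dx\le\frac2\alpha\int_0^{2\sigma}\bigl(\log\mathcal N(x,\mathcal F,L^p(P))\bigr)^\alpha dx.
$$
The same argument bounds the sum over $b_k$. Substituting both bounds into (S9) proves (3). ∎

### S3.3 Proof of Corollary 3.5

If $m\ge2$, then $\kappa=1$, $\alpha=\frac12$ and $\beta\in[\frac12,1)$. Hence $c(\alpha)<36$ and $c(\beta)\le80$, and (3) implies the claim.

If $m<2$, then $p=m$ and $\alpha=\beta\in[\kappa/2,\frac12]$. Since $\|f\|_{L^m(P)}\le W\|f\|_{L^\infty(w)}$ for every function $f$, we may apply (3) with $\sigma=WR$. The same comparison of norms, which is also used in the supplement of [DLX25], gives $I_\beta(WR,L^m(P))\le W I_\beta(R,L^\infty(w))$. Consequently,
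$$
\mathbb E^*\|\mathbb P_n-P\|_{\mathcal F}\le\frac{2c(\beta)W}{n^\beta}I_\beta(R,L^\infty(w)),\qquad2c(\beta)\le\frac{32\sqrt5}\kappa<\frac{72}\kappa .
$$
This is at most the second term of the claimed bound. ∎
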